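\documentclass{amsart}
\usepackage{amssymb,booktabs}
\newcommand{\la}{\mathbf{a}}
\newcommand{\R}{\mathcal{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the classification of $\la(2)$-finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an element of a Coxeter group of finite rank has $\la$-value 2 exactly when it is fully commutative of width 2. From this we deduce Green and Xu's classification of the Coxeter groups with finitely many such elements, using only elementary arguments on words.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is Lusztig's $\la$-function, with equal parameters, on a Coxeter group $W$ of finite rank. Following Green and Xu \cite{GX}, call $W$ \emph{$\la(j)$-finite} if only finitely many of its elements have $\la$-value $j$. Green and Xu determined the $\la(2)$-finite groups in \cite{GX} and went on to describe their cells of $\la$-value 2 in \cite{GX2}. Our aim is a simpler proof of their classification.

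\begin{thm}[Green--Xu]\label{main}
Suppose that the Coxeter diagram $G$ of $W$ is connected.
\begin{enumerate}
\item When $G$ has a cycle, $W$ is $\la(2)$-finite exactly when $G$ is complete.
\item When $G$ is a tree, $W$ is $\la(2)$-finite exactly when $G$ appears in Table \ref{list}.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\begin{tabular}{lll}
\toprule
$A_n$ & $n\ge1$ & path with edge weights $3,\dots,3$\\
$B_n$ & $n\ge2$ & path with edge weights $4,3,\dots,3$\\
$\tilde C_n$ & $n\ge5$ & path with edge weights $4,3,\dots,3,4$\\
$F_n$ & $n\ge4$ & path with edge weights $3,4,3,\dots,3$\\
$H_n$ & $n\ge3$ & path with edge weights $5,3,\dots,3$\\
$I_2(m)$ & $5\le m\le\infty$ & one edge of weight $m$\\
$E_{q,r}$ & $q,r\ge1$ & a centre with arms of $1,q,r$ vertices, all weights 3\\
\bottomrule
\end{tabular}
\medskip
\caption{As in \cite{GX}, $n$ counts vertices, also in type $\tilde C_n$.}
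\label{list}
\end{table}

\begin{thm}[Green--Xu]\label{red}
Suppose that $G$ has at least two components, and let $W_i$ be the corresponding factors of $W$. These conditions are equivalent:
\begin{enumerate}
\item $W$ is $\la(2)$-finite;
\item every $W_i$ is $\la(1)$-finite and $\la(2)$-finite;
\item every component appears in Table \ref{list}, and none is $\tilde C_n$ or $I_2(\infty)$.
\end{enumerate}
\end{thm}

The exclusion of $I_2(\infty)$ is a small correction to \cite[Theorem 1.3]{GX}; see Section \ref{sec:red}.

In \cite{GX}, necessity in Theorem \ref{main} takes thirteen lemmas, each exhibiting an infinite family of ``witnesses''. The main difficulty is to prove that the witnesses have $\la$-value 2. Depending on the family, this is done by Shi's theorem on Weyl and affine Weyl groups \cite{Shi}, by results on star reducible groups \cite{Gstar}, by star operations, or by one of four separate computations of $\mu$-coefficients. Sufficiency relies on Stembridge's classification of the groups with finitely many fully commutative elements \cite{St} and on Ernst's work in type $\tilde C$ \cite{Er}.

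We replace all the computations of $\la$-values by one statement. In it, $n(w)$ is the \emph{width} of $w$: the largest number of pairwise commuting generators that occur consecutively in a reduced word of $w$.

\begin{thm}\label{width}
Let $W$ be any Coxeter group of finite rank, let $w\in W$, and let $j\le2$. Then $\la(w)=j$ if and only if $w$ is fully commutative and $n(w)=j$.
\end{thm}

Shi \cite{Shi} proved $\la(w)=n(w)$ for all fully commutative elements of Weyl and affine Weyl groups. Green and Xu extended this to star reducible groups and asked whether it holds in general \cite[\S7.1]{GX}. Theorem \ref{width} answers their question in width 2, and to our knowledge it is new. Its proof is an induction on length whose main step is a single telescoping sum of $\mu$-coefficients. What remains of Theorem \ref{main} is then a problem about words, which we solve directly. None of the results of Shi, Green, Stembridge and Ernst just mentioned is needed.

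Section \ref{sec:pre} states the standard facts that we assume, and Section \ref{sec:tools} proves Theorem \ref{width}. The two directions of Theorem \ref{main} occupy Sections \ref{sec:suff} and \ref{sec:nec}. Section \ref{sec:red} treats reducible groups, and Section \ref{sec:end} comments on larger widths.

\section{Preliminaries}\label{sec:pre}

\subsection{Coxeter groups and words}
Let $S$ be the finite set of Coxeter generators, $m(s,t)$ the order of $st$, $l$ the length function, $<$ the Bruhat order, and $\R(w)=\{s\in S:ws<w\}$. We say that $s,t\in S$ \emph{commute} if $m(s,t)=2$ and are \emph{adjacent} if $m(s,t)\ge3$. An edge of $G$ is \emph{heavy} if its weight $m(s,t)$ is at least 4, possibly $\infty$.

A \emph{walk} is a word in which consecutive letters are always adjacent. A \emph{factor} of a word is a contiguous subword. Two words are \emph{equivalent} if they differ by swaps of consecutive commuting letters, and a word \emph{contains} $u$ if $u$ is a factor of an equivalent word. A \emph{square} is a word $ss$. A \emph{braid} is an alternating word $sts\cdots$ of length $m(s,t)$, where $3\le m(s,t)<\infty$.

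Call a word \emph{FC} if it contains no square and no braid. By Tits' solution of the word problem \cite{Ti}, an FC word is reduced, and the words equivalent to it are all the reduced words of the element it represents. These elements are the \emph{fully commutative} (FC) elements of \cite{St}, and we identify them with their words. Every other element has a reduced word with a braid as a factor.

For FC $w$, the set $\R(w)$ consists of the letters that can be commuted to the right end. These letters commute with each other and can be brought to the end together, so $|\R(w)|\le n(w)$. If $s\in S$ and the word $us$ is FC, then
\begin{equation}\label{desc}
\R(us)=\{s\}\cup\{t\in\R(u): t\text{ commutes with }s\}.
\end{equation}

\subsection{The $\la$-function}
The Hecke algebra of $W$ has a $\mathbb Z[v,v^{-1}]$-basis $\{T_x\}$, in which $T_xT_s$ equals $T_{xs}$ for $xs>x$ and $T_{xs}+(v-v^{-1})T_x$ for $xs<x$. Its Kazhdan--Lusztig basis has the form $C_y=\sum_{x\le y}p_{x,y}T_x$, with $p_{y,y}=1$ and $p_{x,y}\in v^{-1}\mathbb Z[v^{-1}]$ for $x<y$. For example, $C_s=T_s+v^{-1}$. Set $p_{x,y}=0$ if $x\not\le y$, and let $\mu(x,y)=\mu(y,x)$ be the coefficient of $v^{-1}$ in $p_{x,y}+p_{y,x}$.

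\begin{prop}[{\cite[\S2.3]{KL}, \cite[Chapter 6]{Lu}}]\label{kl}
The following statements and their left-handed versions hold for $x,y\in W$ and $s\in S$.
\begin{enumerate}
\item If $s\in\R(y)$, then $C_yC_s=(v+v^{-1})C_y$. Otherwise $C_yC_s=\sum_{z:\,s\in\R(z)}\mu(z,y)C_z$.
\item We have $\mu(x,xs)=1$. If $x<y$, $s\in\R(y)\setminus\R(x)$ and $\mu(x,y)\ne0$, then $y=xs$.
\end{enumerate}
\end{prop}

The number $\la(z)$ is the largest degree in $v$ of the coefficient of $C_z$ in a product $C_xC_y$. We need two of its properties, both of which are also used in \cite{GX}.

\begin{prop}[Lusztig]\label{lus}\leavevmode
\begin{enumerate}
\item If $C_x$ occurs in $C_yC_s$ or $C_sC_y$ for some $s\in S$, then $\la(x)\ge\la(y)$.
\item If $w$ is the longest element of a finite standard parabolic subgroup, then $\la(w)=l(w)$.
\end{enumerate}
\end{prop}

Part (1) is property P4 of \cite[\S14.2]{Lu}, and part (2) is \cite[Proposition 13.8]{Lu} together with P12. For equal parameters, these properties are proved in \cite[Chapter 15]{Lu} under positivity and boundedness hypotheses, which hold by \cite{EW} and \cite{CH}.

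\begin{cor}\label{cor}\leavevmode
\begin{enumerate}
\item If $\mu(x,y)\ne0$ and $\R(x)\not\subseteq\R(y)$, then $\la(y)\le\la(x)$. The same holds with left descents.
\item If $x$ is a factor of a reduced word of $w$, then $\la(x)\le\la(w)$.
\item If $w$ is FC, then $\la(w)\ge n(w)$. Otherwise $\la(w)\ge3$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) follow from Propositions \ref{kl} and \ref{lus}(1). For (3), apply (2) and Proposition \ref{lus}(2) to a product of commuting generators or to a braid.
\end{proof}

\section{Computation of $\la$ in width 2}\label{sec:tools}

\subsection{A telescoping sum}
The first lemma is a case of Lusztig's relation for star operations \cite[\S10.4]{Lu1}. We include a proof that covers $m(s,t)=\infty$, using a standard bilinear form (compare \cite{GJ}). Let $\chi(P)$ be 1 if $P$ is true and 0 otherwise.

\begin{lemma}\label{star}
Let $s,t$ be adjacent, and let $xt$ and $ys$ be FC words with $s\in\R(x)$ and $t\in\R(y)$. Then
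\[
\mu(xt,y)+\chi\bigl(t\in\R(xs)\bigr)\,\mu(xs,y)
=\mu(x,ys)+\chi\bigl(s\in\R(yt)\bigr)\,\mu(x,yt).
\]
\end{lemma}

\begin{proof}
Take the bilinear form for which $\{T_z\}$ is orthonormal. Right multiplication by $T_r$, for $r\in S$, has a symmetric matrix, so right multiplication by $C_r$ is self-adjoint. Hence
\[
(C_xC_t,C_y)=(v+v^{-1})(C_x,C_y)=(C_x,C_yC_s).
\]
The coefficient of $v^{-1}$ in $(C_z,C_{z'})=\sum_u p_{u,z}p_{u,z'}$ is $\mu(z,z')$. Therefore Proposition \ref{kl}(1) gives
\[
\sum_{z:\,t\in\R(z)}\mu(x,z)\mu(z,y)=\sum_{z:\,s\in\R(z)}\mu(x,z)\mu(z,y).
\]
Cancel the terms with both $s,t\in\R(z)$. By Proposition \ref{kl}(2), a nonzero term remaining on the left has $z=xt$ if $z>x$, and $z=xs$ if $z<x$. In both cases $\mu(x,z)=1$. The term $z=xt$ is present by \eqref{desc}, and the term $z=xs$ is present exactly when $t\in\R(xs)$. The right side is symmetric.
\end{proof}

\begin{lemma}\label{key}
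Let $w=x\,p\,cd$ be an FC word, where $\R(x)=\{a,b\}$ has two elements, $c$ and $d$ are commuting generators, and $p$ is a possibly empty word such that $apc$, $apd$, $bpc$, $bpd$ are walks. Then $\la(w)\le\la(x)$.
\end{lemma}

\begin{proof}
Write $apc=s_1\cdots s_k$. By interchanging the names within each pair, we may assume that
\begin{equation}\label{names}
s_3\ne b\quad\text{and}\quad s_{k-2}\ne d\qquad\text{if }k\ge3.
\end{equation}
Indeed, for $k\ge4$ the letters $s_3,s_{k-2}$ lie in $p$, so the two choices are independent. For $k=3$ we need $c\ne b$ and $a\ne d$. This is automatic if the pairs are disjoint, and otherwise we take $a=c$.

Now extend $w$ by retracing the walk. With $p^{-1}$ the reverse of $p$, put
\[
y=x\,p\,cd\,p^{-1}a.
\]
Every word $x'$ equivalent to $x$ ends in $a$ or $b$, so commutations in $y$ can only rearrange $x$ and swap $c$ with $d$. A square or braid cannot include both letters of this commuting pair, so it would be a factor of $x'pc$, $x'pd$, $cp^{-1}a$ or $dp^{-1}a$. Each of these is contained in $w$ or its reverse. Thus $y$ is FC.

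We claim that $\mu(x,y)=1$. Write $x=x_0a$ and $y_{k+1}=xpd$, and define FC elements
\[
x_i=x_0s_1s_2\cdots s_i,\qquad y_i=y_{k+1}s_ks_{k-1}\cdots s_i\qquad(1\le i\le k).
\]
Then $(x_1,y_1)=(x,y)$ and $(x_k,y_k)=(xpc,xpcd)$. By \eqref{desc}, the right descent sets of $x_i$ and $y_i$ equal $\{s_i\}$, except that $\R(x_1)=\{s_1,b\}$ and $\R(y_k)=\{s_k,d\}$. In view of \eqref{names}, for $1<i<k$ we get
\[
s_{i+1}\in\R(x_{i-1})\iff s_{i-1}=s_{i+1}\iff s_{i-1}\in\R(y_{i+1}).
\]
Also $s_2\notin\R(x_0)$, because $s_2$ is adjacent to $b\in\R(x_0)$. Likewise $s_{k-1}\notin\R(y_{k+1})$, because $s_{k-1}$ is adjacent to $d$. Put
\[
e_1=e_k=0,\qquad e_i=\chi(s_{i-1}=s_{i+1})\,\mu(x_{i-1},y_{i+1})\quad(1<i<k).
\]
Lemma \ref{star}, applied to $x_i,y_{i+1}$ with $(s,t)=(s_i,s_{i+1})$, now reads
\[
\mu(x_{i+1},y_{i+1})+e_i=\mu(x_i,y_i)+e_{i+1}\qquad(1\le i<k).
\]
Summing over $i$ gives $\mu(x,y)=\mu(xpc,xpcd)=1$, as claimed.

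Since $b\in\R(x)\setminus\R(y)$ and $w$ is a factor of $y$, Corollary \ref{cor} yields $\la(w)\le\la(y)\le\la(x)$.
\end{proof}

\begin{remark}
The idea of proving $\mu\ne0$ by transporting a pair of elements with star operations is used in \cite[\S5.3]{GX} for four specific families. Lemma \ref{key} does this along an arbitrary walk, with arbitrary weights.
\end{remark}

\subsection{Proof of Theorem \ref{width}}
By Corollary \ref{cor}(3), it is enough to show that $\la(w)\le n(w)$ whenever $w$ is FC and $n(w)\le2$. For products of commuting generators this is Proposition \ref{lus}(2). For any other $w$ we find a proper factor $x$ of a reduced word of $w$ with $\la(w)\le\la(x)$. Induction on length then gives $\la(w)\le n(x)\le n(w)$.

Suppose that some reduced word of $w$ ends in $ts$ with $t,s$ adjacent. Then $x=ws$ works by Corollary \ref{cor}(1), since $\mu(x,w)=1$ and $t\in\R(x)\setminus\R(w)$. The same argument applies on the left. So we may assume that every reduced word of $w$ begins and ends with a commuting pair.

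Fix a reduced word $w=ucd$ with $c,d\in S$; here $u$ is nonempty. Each $t\in\R(u)$ is adjacent to both $c$ and $d$. Indeed, $t\ne c,d$ because the word is reduced, and $t$ cannot commute with both because $n(w)\le2$. If $t$ commuted with $d$ only, say, then a reduced word of $w$ would end in the adjacent letters $tc$.

In particular the first two letters of $ucd$, which commute, both lie in $u$. So we may write $u=xp$, where $x$ is the longest prefix of $u$ with $|\R(x)|\ge2$. As $n(w)\le2$, we have $\R(x)=\{a,b\}$. The maximality of $x$ and \eqref{desc} show that $ap$ and $bp$ are walks. Their last letters lie in $\R(u)$, hence are adjacent to $c$ and $d$. Lemma \ref{key} now gives $\la(w)\le\la(x)$. \qed

\section{Proof of Theorem \ref{main}: Sufficiency}\label{sec:suff}

If $G$ is complete, which includes $I_2(m)$, then no element has width 2. The groups $A_n$ and $B_n$ are finite. It remains to show that there are finitely many FC elements $w$ of width 2 in types $E_{q,r}$, $\tilde C_n$, $F_n$ and $H_n$.

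We use one normal form for all four, modelled on the familiar description of FC elements of type $A$ by runs. The argument for $E_{q,r}$ condenses that of \cite[\S4.2]{GX}. The zigzag words that arise for $\tilde C_n$ are well known \cite{BJN,Er}, and the conclusion for $F_n$ and $H_n$ is contained in \cite{St}.

\subsection{A normal form}
Let $d$ be the centre of $E_{q,r}$, the third vertex of $\tilde C_n$, the second vertex of $F_n$, or the first vertex of $H_n$. Each component of $G-d$ is an \emph{arm}: a path $t_1,\dots,t_h$ with $t_1$ adjacent to $t_0:=d$. The arms of $\tilde C_n$ have type $B_h$, with $h\ge2$ and $m(t_{h-1},t_h)=4$. All other arms have type $A_h$. Define the \emph{arm word} by
\[
P=t_1t_2\cdots t_h\quad(\text{type }A_h),\qquad
P=t_1\cdots t_{h-1}t_ht_{h-1}\cdots t_1\quad(\text{type }B_h).
\]
The elements of $\langle t_1,\dots,t_h\rangle$ with no left descent other than $t_1$ are exactly the prefixes of $P$. Indeed, the prefixes have this property, and their number, $h+1$ or $2h$, is the index of $\langle t_2,\dots,t_h\rangle$.

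Let $w$ be FC of width 2, and write a reduced word of $w$ as
\[
w=u_0\,d\,u_1\,d\cdots d\,u_k,
\]
where the \emph{blocks} $u_i$ do not involve $d$. The blocks lie in a finite group, so it suffices to bound $k$. Each block is a product of commuting \emph{pieces}, one from each arm, and it \emph{uses} the arms whose pieces are nonempty. As long as some $u_i$ with $i\ge1$ has a left descent commuting with $d$, move that letter into $u_{i-1}$. When this process stops, all pieces of $u_1,\dots,u_k$ are prefixes of arm words. Call $u_1,\dots,u_{k-1}$ the \emph{inner} blocks. We make three observations.

\begin{enumerate}
\item[(A)] An inner block is nonempty. If it has only one occurrence of a neighbour of $d$, say $t_1$, then $w$ contains $dt_1d$.
\item[(B)] Suppose that a piece of $u_i$ ends in $t_j$, and the piece of $u_{i+1}$ in the same arm begins with $t_1\cdots t_j$. Moving the former $t_j$ to the right shows that $w$ contains $t_jt_{j-1}t_j$. So in an arm of type $A$, a nonempty piece of an inner block is followed by a strictly shorter piece, unless it equals $t_1$ and $\{d,t_1\}$ is heavy.
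\item[(C)] In types $E_{q,r}$ and $\tilde C_n$, consecutive blocks have at most one arm in common. Otherwise, by (B), two pieces of the first block end in letters that commute with $d$, and so $n(w)\ge3$.
\end{enumerate}

\subsection{Type $E_{q,r}$}
Suppose that $k\ge5$. Each of $u_1,\dots,u_4$ uses at least two arms by (A), and at most two because $n(w)=2$. So each omits exactly one arm.

If three consecutive blocks $u_i,u_{i+1},u_{i+2}$ among these used a common arm, then by (B) its piece in $u_i$ would end in some $t_j$ with $j\ge3$. This letter commutes with $d$ and with both left descents of $u_{i+1}$, which gives $n(w)\ge3$. Hence the arms omitted by $u_1,\dots,u_4$ are $X,Y,Z,X$, with $X,Y,Z$ distinct. Every arm is then used by two consecutive blocks. For the arm with one vertex this contradicts (B). Thus $k\le4$.

\subsection{Type $\tilde C_n$}
Suppose that $k\ge3$. By (C), one of $u_1,u_2$ uses only one arm. By (A), an inner block $u_i$ that uses only one arm is the whole arm word. That arm is then absent from $u_{i+1}$, since $t_1dt_1$ is a braid. It is also absent from $u_{i-1}$: the word $t_jt_{j-1}t_j$ produced by (B) is a braid if $j<h$, and extends to the braid $t_ht_{h-1}t_ht_{h-1}$ if $j=h$.

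It follows that the inner blocks are alternately the two arm words, that $u_k$ is a prefix of an arm word, and that $u_0$ lies in the same arm as $u_2$. A right descent $t_j$ of $u_0$ with $j\ge2$ would commute with $du_1d$ and form a braid with $u_2$ as above. So $u_0$ is the reverse of a prefix of its arm word. Our word for $w$ is therefore a walk, and $n(w)=1$, a contradiction. Thus $k\le2$.

\subsection{Types $F_n$ and $H_n$}
Let $t_1,\dots,t_h$ be the arm attached by the heavy edge. By (A), every inner block uses it. Suppose that $u_i$ and $u_{i+1}$ are inner and that the piece of $u_i$ in this arm is $t_1$. In type $H_n$, the element $w$ then contains the braid $dt_1dt_1d$. In type $F_n$, the other arm has one vertex, so by (B) it is absent from $u_i$ or from $u_{i+1}$. Accordingly $w$ contains the braid $dt_1dt_1$ or $t_1dt_1d$.

The exception in (B) therefore cannot occur between inner blocks. Their pieces in this arm strictly decrease in length, and $k\le h+1$. This completes the proof of sufficiency.

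\section{Proof of Theorem \ref{main}: Necessity}\label{sec:nec}

By Theorem \ref{width}, to show that $W$ is not $\la(2)$-finite we need only write down arbitrarily long FC words of width 2. As in \cite{GX}, we call them \emph{witnesses}. Apart from family (g), the families below are taken or adapted from \cite[\S5]{GX}.

\subsection{Witnesses}
A bracket $[st]$ marks a commuting pair. Each subgraph below is induced, its unspecified edge weights are arbitrary, and $k$ ranges over the positive integers.

\begin{lemma}\label{w1}
The following words are FC of width 2.
\begin{enumerate}
\item[(a)] $([ab]\,v_1\cdots v_n\,[cd]\,v_n\cdots v_1)^k$, for a path $v_1,\dots,v_n$ with $n\ge1$, two extra leaves $a,b$ at $v_1$, and two more leaves $c,d$ at $v_n$.
\item[(b)] $([ab]\,v_1\cdots v_n\cdots v_1)^k$, for a path $v_1,\dots,v_n$ with $n\ge2$, a heavy last edge, and two extra leaves $a,b$ at $v_1$.
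\item[(c)] $[v_1v_3]\,v_2\,(v_1\cdots v_n\cdots v_2)^k$, for a path $v_1,\dots,v_n$ with $n\ge3$, a heavy last edge, and $m(v_1,v_2)\ge5$.
\item[(d)] $([ac]\,b)^k$, for a path $a,b,c$ with both edges heavy.
\item[(e)] $([ac]\,bab)^k$, for a path $a,b,c$ with $m(a,b)\ge6$.
\item[(f)] $([ac]\,bc\,[bd]\,cb)^k$, for a path $a,b,c,d$ with $m(b,c)\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unbracketed stretches are walks, and a letter next to a bracket is adjacent to both letters in it. So the only possible commutations are swaps inside brackets. Hence the width is 2 and there are no squares. Whatever swaps are made, every alternating factor of length at least 3 lies within one of the following:
\[
\begin{array}{lll}
\text{(a) none;}&\text{(b) }v_{n-1}v_nv_{n-1};&\text{(c) }v_1v_2v_1v_2,\ v_{n-1}v_nv_{n-1};\\
\text{(d) }aba,\ cbc;\quad&\text{(e) }ababa;&\text{(f) }bcbc,\ cbcb.
\end{array}
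\]
Each of these is shorter than the weight of its edge.
\end{proof}

\begin{lemma}\label{w2}
The following words are FC of width 2.
\begin{enumerate}
\item[(g)] $[v_1v_3][v_2v_4]\cdots[v_kv_{k+2}]$, for a chordless cycle $v_1,\dots,v_n$ with $n\ge4$, indices being read modulo $n$.
\item[(h)] $([ca][a'd][ab][b'd][bc][c'd])^k$, for a tree formed by three paths $d,a,a'$ and $d,b,b'$ and $d,c,c'$ that meet only in $d$.
\item[(i)] $([ac][bd])^k$, for a path $a,b,c,d$ with both end edges heavy.
\item[(j)] $([bd][ac][bd][ce][df][ce])^k$, for a path $a,b,c,d,e,f$ with $\{c,d\}$ heavy.
\item[(k)] $aq$, where $q$ is an FC walk that avoids $a$ and whose first letter commutes with $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each word is a shuffle of two walks: in (g)--(j), the letters of each bracket can be matched to those of the next by edges of $G$. Commutations preserve the order within each walk. So any three consecutive letters of an equivalent word include two adjacent ones, and the width is 2.

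In (k), only $a$ can move relative to the other letters, so a square or braid would have to involve $a$. As $a$ occurs once, it would have the form $tat$. But $a$ never passes a neighbour.

For (g)--(j), a \emph{gap} of $s$ is the stretch between two successive occurrences of $s$. The number of occurrences of neighbours of $s$ in a gap is unchanged by commutations. Call the gap \emph{thin} if this number is at most 1. A square or braid requires a thin gap.

In (g), every gap of $v_i$ has both $v_{i-1}$ and $v_{i+1}$. In (h), a gap of $d$ has two of $a,b,c$, a gap of $a$ has $a',d$ or $d,d$, and a gap of $a'$ has $a,a$; the other arms are symmetric. So (g) and (h) have no thin gaps. In (i), the thin gaps are $aba$ and $dcd$. In (j), they are $dcd$ in the first three brackets of each period and $cdc$ in the last three. All of these lie on heavy edges. A braid on a heavy edge $\{s,t\}$ requires overlapping thin gaps of $s$ and of $t$, and there are none.
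\end{proof}

\subsection{Finishing the proof}
Let $G$ be connected and $W$ be $\la(2)$-finite. Then $G$ has none of the subgraphs (a)--(j), and the walks $q$ in (k) have bounded length.

\emph{Case 1: $G$ has a cycle.} A shortest cycle is chordless, so by (g) it is a triangle. Extend it to a maximal clique $K$. If some vertex $a$ lies outside $K$, then $a$ commutes with some $b\in K$. Choosing two more vertices $c,d\in K$, we contradict (k) with $q=(bcd)^k$. So $G$ is complete.

From now on $G$ is a tree. We may assume that it has at least three vertices, since all smaller trees are in Table \ref{list}.

\emph{Case 2: at least two heavy edges.} Choose a shortest path $v_1,\dots,v_n$ containing two heavy edges. They are its end edges, and its other edges have weight 3. The walks $(v_1\cdots v_n\cdots v_2)^k$ are FC. A vertex off the path would commute with $v_1$ or $v_2$, so (k) would apply to these walks, with the first letter deleted if necessary. Hence $G$ is this path. Both end weights are 4 by (c), and $n\ge5$ by (d) and (i). So $G=\tilde C_n$.

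\emph{Case 3: one heavy edge, of weight $m$.} By (b), $G$ is a path, and by (e), $m\le5$. If $m=5$, then (f) forces $G=H_n$. If $m=4$, then (j) forces $G=B_n$ or $F_n$.

\emph{Case 4: no heavy edge.} By (a), either $G=A_n$ or $G$ has a single branch vertex, of degree 3. In the latter case (h) shows that some arm has one vertex, so $G=E_{q,r}$.

This proves Theorem \ref{main}. \qed

\begin{remark}
Family (g) replaces the words $v_iv_j(v_{j+1}\cdots v_nv_1\cdots v_j)^k$ of \cite[\S5.2]{GX}. On a chordless cycle with all weights 3, those words contain the braid $v_iv_{i-1}v_i$ and so are not witnesses.
\end{remark}

\section{Reducible Coxeter groups}\label{sec:red}

\begin{proof}[Proof of Theorem \ref{red}]
An element $w=\prod w_i$ with $w_i\in W_i$ is FC exactly when every $w_i$ is, and then $n(w)=\sum n(w_i)$. By Theorem \ref{width}, the elements of $\la$-value 2 in $W$ are therefore those of the individual $W_i$, together with the products $w_iw_j$ with $i\ne j$ and $\la(w_i)=\la(w_j)=1$. Every $W_j$ has an element of $\la$-value 1, so (1) and (2) are equivalent.

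By Theorem \ref{width} again, the elements of $\la$-value 1 are the nonempty FC walks. Arbitrarily long ones exist around a triangle, and back and forth along $\tilde C_n$ or $I_2(\infty)$. Every other diagram allowed by Theorem \ref{main} is a tree with at most one heavy edge, of finite weight. In such a tree an FC walk can turn back only along the heavy edge. It thus consists of a path, an alternating stretch shorter than the weight of that edge, and another path, so its length is bounded. Hence (2) and (3) are equivalent.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have not settled whether $\la(w)=n(w)$ for FC elements of every width. Lemma \ref{key} itself makes no assumption on width. The bound $n(w)\le2$ enters only in the proof of Theorem \ref{width}, where it forces an element admitting no simpler reduction into the shape $x\,p\,cd$. Extending the method to width 3 would require a version of Lemma \ref{key} in which $p$ need not be a walk.

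\end{document}
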